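\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[authoryear,square]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathcal{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof of the Existence of Fair and Stable Data Exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a data exchange economy, agents trade fractions of their datasets without money. \citet{ACGM24} proved that, for all monotone continuous utilities and continuous credit-sharing functions, some exchange is both (i) \emph{reciprocal}, so that each agent receives exactly as much utility as she is credited with providing, and (ii) \emph{core-stable}, so that no coalition can make all of its members better off on its own.

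We prove this theorem in full in about half a page. Call an agent's credit minus her utility her \emph{surplus}. Let each agent share everything with those whose surplus is at least her own, and nothing with those whose surplus is lower by $\eps$ or more. Brouwer's theorem, applied to the cube of all exchanges, gives an exchange that obeys this rule. It is core-stable at sight, and a one-line identity shows that its surpluses vanish as $\eps\to0$. A variant of the rule gives a short proof of membership in PPAD.
\end{abstract}

\section{Introduction}\label{sec:intro}

Hospitals, universities and other data holders can improve their models by using one another's data, but they often cannot buy or sell it. An exchange among them has to be sustained by the data alone. Each participant will want a return that matches what she provides, and no group should prefer to leave and trade privately. \citet{ACGM24} formalized these two demands and showed that they can always be met together, with no concavity or separability assumption. In this paper we give a much simpler proof of their theorem.

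\subsection{Model Description}

\paragraph{The Exchange Economy.} Each of $n$ agents owns a dataset. An exchange $\x\in[0,1]^{n\times n}$ specifies the fraction $x_{ij}$ of $i$'s dataset that is copied to $j$. Copies are free, so there are no supply constraints. The utility of agent $j$ is a monotone continuous function of what she receives. A credit-sharing rule, such as the Shapley share, divides this utility among the agents who supplied the data.

\paragraph{Desiderata for the Exchange.} The \emph{surplus} $\Delta_i(\x)$ of agent $i$ is her total credit minus her utility. We ask for two properties.
\begin{itemize}[leftmargin=*]
\item \emph{Reciprocal Fairness:} every surplus is zero.
\item \emph{Core-Stability:} no coalition has an internal exchange, reciprocal or not, that all of its members strictly prefer.
\end{itemize}

\paragraph{Main Question.} Neither property defines a convex set of exchanges. To apply Brouwer's theorem, the original proof therefore builds a special domain of approximately stable exchanges, and much of its effort goes into keeping a continuous map inside that domain. Is there a fixed point argument that needs no such construction?

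\subsection{Our Contributions}

We show that there is, and obtain the existence theorem in its original generality.

\begin{theorem}[\citealp{ACGM24}]\label{thm:intro}
For any monotone continuous utilities, and any continuous share functions that are monotone, normalized and efficient, some exchange is both reciprocal and core-stable.
\end{theorem}

Our starting point is that only the \emph{image} of the fixed point map has to consist of stable exchanges. The domain can be the whole cube. Given $\x$, we forget everything except its surpluses and rebuild the exchange from a single rule:
\begin{quote}
\emph{Agent $i$ gives $j$ all of her data if $\Delta_i\le\Delta_j$, none of it if $\Delta_i\ge\Delta_j+\eps$, and interpolates linearly in between.}
\end{quote}
The first clause gives stability, because the member of a coalition with the largest surplus already has all of the coalition's data. The second gives fairness, because at a fixed point no credit flows down a surplus gap of $\eps$ or more, and this forces $\sum_i\Delta_i^2=O(\eps)$. Compactness removes the error. The complete proof is in Section~\ref{sec:existence}.

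For comparison, the proof of \citet{ACGM24} has five stages:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item a threshold $\alpha(\eps)$, derived from the utilities, that links approximate core-stability to the acyclicity of a graph;
\item a logarithmic change of variables onto a polytope with one constraint per directed cycle;
\item a map that averages $n^2$ coordinate moves, each scaled by a distance to the boundary of the polytope, together with proofs that it is well defined and continuous;
\item an analysis of fixed points on the boundary, using cuts and tight cycles;
\item a compactness argument.
\end{enumerate}
We keep the last stage. The first four are replaced by the formula~\eqref{eq:F} and the ten-line Lemma~\ref{lem:main}, which involve no graphs, auxiliary variables or boundary cases.

Section~\ref{sec:comp} is a supplement, and Theorem~\ref{thm:intro} does not depend on it. There we apply the same rule to $n$ free parameters in place of the surpluses. This removes the limit $\eps\to0$, and shows that finding an exactly core-stable, approximately reciprocal exchange is in PPAD when the shares are Lipschitz and efficiently computable.

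\subsection{Related Work}

\paragraph{Fair and Stable Data Exchange.} The closest work is that of \citet{ACGM24}, which contains the only earlier proof of Theorem~\ref{thm:intro} that we know of. \citet{BGIKMS24} independently obtained balanced, approximately core-stable exchanges in a randomized model where deviations must be balanced too. Recently, \citet{AC26} gave an algorithm that finds a core-stable, $\eps$-reciprocal exchange in time $\mathrm{poly}(n,L,1/\eps)$ when the shares are $L$-Lipschitz and \emph{cross-monotone}, meaning that one donor's credit never rises when another donor gives more. That algorithm uses no fixed point theorem, but it does not cover general shares. Indeed, the same paper proves PPAD-hardness for Shapley shares of supermodular utilities.

\paragraph{Other Exchange Models.} Core-stability has also been studied with sharing costs \citep{SKSC25} and among competing firms \citep{TSCM26}. \citet{HPY26} analyze equilibria when each pair of agents trades equal quantities of data. These models do not impose the reciprocity condition considered here.

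\paragraph{Origins of the Ideas.} Three ingredients come from \citet{ACGM24}. The first is that a coalition cannot block if one member already receives all of its data, an argument they trace to top trading cycles \citep{SS74}. The second is to steer data toward agents of high surplus. The third is the final use of compactness, which they credit to Stepan Zharkov. Their discussion also mentions $\sum_i\Delta_i^2$ as a possible potential for local search. Our identity for this sum is summation by parts, as used in backpressure routing \citep{TE92} and in flow algorithms based on local balancing \citep{AL93}. The variant in Section~\ref{sec:comp} uses the usual price adjustment map of equilibrium theory, and a gap in node heights as in push--relabel algorithms \citep{GT88}. What we add is the sharing rule, and the observation that its fixed points meet both desiderata.

\section{Preliminaries}\label{sec:prelim}

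Let $\N=\{1,\dots,n\}$ be the set of agents. An \emph{exchange} is a matrix $\x\in[0,1]^{n\times n}$, and its column $\x_j=(x_{1j},\dots,x_{nj})$ is the \emph{bundle} of agent $j$. Her utility function $u_j\colon[0,1]^n\to\R_{\ge0}$ is continuous and non-decreasing in every coordinate. For $S\subseteq\N$, we write $\one_S$ for the bundle that equals $1$ on $S$ and $0$ elsewhere.

\subsection{Share functions and reciprocal fairness}

\begin{definition}[Share functions]\label{def:share}
Functions $\psi_{ij}\colon[0,1]^n\to\R_{\ge0}$, for $i,j\in\N$, are \emph{share functions} if they satisfy:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item (Monotonicity) $\psi_{ij}(\x_j)$ is non-decreasing in $x_{ij}$;
\item (Normalization) $\psi_{ij}(\x_j)=0$ whenever $x_{ij}=0$;
\item (Efficiency) $\sum_i\psi_{ij}(\x_j)=u_j(\x_j)$.
\end{enumerate}
\end{definition}

The \emph{surplus} of agent $i$ is $\Delta_i(\x)=\sum_j\psi_{ij}(\x_j)-u_i(\x_i)$. By efficiency,
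\begin{equation}\label{eq:surplus}
\Delta_i(\x)=\sum_j\psi_{ij}(\x_j)-\sum_j\psi_{ji}(\x_i).
\end{equation}

\begin{definition}[Reciprocity]
An exchange $\x$ is \emph{$\delta$-reciprocal} if $|\Delta_i(\x)|\le\delta$ for all $i$. It is \emph{reciprocal} if this holds with $\delta=0$.
\end{definition}

We assume that the shares are continuous, as does the formal statement of the theorem in \citet[Theorem~4]{ACGM24}. Their informal statement leaves this assumption implicit. Appendix~\ref{app:prelim} shows that the theorem is false without it.

\subsection{Core-stability}

\begin{definition}[Core-stability]
A nonempty set $S\subseteq\N$ \emph{blocks} $\x$ if there is an exchange $\y$, supported on $S\times S$, with $u_j(\y_j)>u_j(\x_j)$ for every $j\in S$. An exchange is \emph{core-stable} if no set blocks it.
\end{definition}

Utilities are monotone, so the best internal exchange for every member of $S$ is the one in which they all receive $\one_S$. The set of core-stable exchanges is therefore
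\begin{equation}\label{eq:core}
\C=\bigcap_{\emptyset\ne S\subseteq\N}\ \bigcup_{j\in S}\ \bigl\{\x\in[0,1]^{n\times n}: u_j(\x_j)\ge u_j(\one_S)\bigr\}.
\end{equation}

\section{Existence of Reciprocal and Core-Stable Exchanges}\label{sec:existence}

We now prove Theorem~\ref{thm:intro}. We use Brouwer's theorem \citep{Brouwer11}: every continuous map from a cube $[a,b]^d$ to itself has a fixed point.

\subsection{Defining the function \texorpdfstring{$F$}{F} to capture both desiderata}

Fix $\eps>0$ and let $\theta_\eps(t)=\min\{1,\max\{0,1-t/\eps\}\}$. This function is continuous, equals $1$ for $t\le0$, and equals $0$ for $t\ge\eps$. Define $F\colon[0,1]^{n\times n}\to[0,1]^{n\times n}$ by
\begin{equation}\label{eq:F}
F(\x)_{ij}=\theta_\eps\bigl(\Delta_i(\x)-\Delta_j(\x)\bigr).
\end{equation}

\begin{lemma}\label{lem:main}
For every $\eps>0$ there is a core-stable exchange $\x$ with $\sum_i\Delta_i(\x)^2\le\eps\sum_ju_j(\one_\N)$.
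\end{lemma}

\begin{proof}
The shares are continuous, so $F$ is continuous and has a fixed point $\x$. Write $\Delta_i=\Delta_i(\x)$ and $\psi_{ij}=\psi_{ij}(\x_j)$, so that $x_{ij}=\theta_\eps(\Delta_i-\Delta_j)$ for all $i,j$.

Given a nonempty $S\subseteq\N$, let $j\in S$ have the largest surplus in $S$. Then $x_{ij}=1$ for all $i\in S$, so $u_j(\x_j)\ge u_j(\one_S)$. Hence $\x$ is core-stable by~\eqref{eq:core}.

Next, multiply~\eqref{eq:surplus} by $\Delta_i$ and sum over $i$. This gives the equality in
\[
\sum_i\Delta_i^2\;=\;\sum_{i,j}\psi_{ij}\,(\Delta_i-\Delta_j)\;\le\;\eps\sum_{i,j}\psi_{ij}.
\]
The inequality holds term by term: $\psi_{ij}\ge0$ always, and if $\Delta_i-\Delta_j\ge\eps$, then $x_{ij}=0$ and so $\psi_{ij}=0$ by normalization. Finally, $\sum_{i,j}\psi_{ij}=\sum_ju_j(\x_j)\le\sum_ju_j(\one_\N)$.
\end{proof}

\subsection{Existence of exactly reciprocal and core-stable exchanges}

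\begin{proof}[Proof of Theorem~\ref{thm:intro}]
The utilities are continuous, so~\eqref{eq:core} expresses $\C$ as an intersection of finite unions of closed subsets of the cube. Thus $\C$ is compact. By Lemma~\ref{lem:main}, the continuous function $\sum_i\Delta_i(\x)^2$ has infimum $0$ on $\C$. The infimum is attained, and an exchange attaining it is reciprocal and core-stable.
\end{proof}

\begin{remark}
The proof never uses the monotonicity of the shares. It needs only that they are continuous, nonnegative, normalized and efficient.
\end{remark}

\section{Computational Results}\label{sec:comp}

\citet{ACGM24} place the approximate problem in PPAD when $L/\eps=\mathrm{poly}(n)$, where $L$ is a Lipschitz constant. They do so by projecting onto their polytope with the ellipsoid method. Our sharing rule gives a direct proof that needs no bound on $L/\eps$ and keeps core-stability exact.

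\begin{theorem}\label{thm:ppad}
Consider instances whose shares take rational values at rational bundles, can be evaluated there in polynomial time, and are $L$-Lipschitz in the $\ell_\infty$ norm. Given such an instance, with rational $L$ and $\eps\in(0,1)$ written in binary, finding a core-stable and $\eps$-reciprocal exchange is in \textup{PPAD}.
\end{theorem}

\subsection{Replacing surpluses by heights}

Give each agent a \emph{height} $p_i\in[0,n+1]$. Define an exchange $\x(p)$, and a continuous map $G$ from $[0,n+1]^n$ to itself, by
\[
x(p)_{ij}=\theta_1(p_i-p_j),\qquad
G(p)_i=\min\bigl\{n+1,\ \max\{0,\ p_i+\Delta_i(\x(p))\}\bigr\}.
\]

\begin{lemma}\label{lem:heights}
Every $\x(p)$ is core-stable. If $\|G(p)-p\|_\infty\le\eta$ for some $\eta\in[0,1)$, then $\x(p)$ is $n^2\eta$-reciprocal.
\end{lemma}

\begin{proof}
The highest member of any coalition receives all of its data, so $\x(p)$ is core-stable.

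Write $\Delta_i$ and $\psi_{ij}$ for the surpluses and shares at $\x(p)$. If $p_i\ge1$, then $\Delta_i\ge-\eta$, since otherwise $G(p)_i<p_i-\eta$. Likewise, if $p_i\le n$, then $\Delta_i\le\eta$.

Now let $k$ be an agent with $p_k>n$. There are only $n-1$ other agents, so for some $t\in\{1,\dots,n\}$ no height lies in the interval $(t-1,t)$. The set $S=\{i:p_i\ge t\}$ contains $k$, and its members give no data to agents outside it. Summing~\eqref{eq:surplus} over $S$ gives
\[
\sum_{i\in S}\Delta_i=-\sum_{i\in S,\ j\notin S}\psi_{ji}\le0.
\]
Every member of $S$ has height at least $1$, and hence surplus at least $-\eta$. Therefore $\Delta_k\le(n-1)\eta$.

So every surplus is at most $n\eta$. The surpluses sum to zero by~\eqref{eq:surplus}, so each is at least $-n^2\eta$.
\end{proof}

With $\eta=0$, Lemma~\ref{lem:heights} says that every fixed point of $G$ yields an exact solution. This is a second proof of Theorem~\ref{thm:intro}, with no passage to a limit.

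\subsection{Membership in PPAD}

We use the following special case of a result of \citet{EY10}.

\begin{proposition}\label{prop:EY}
Let each instance $I$ determine a map $G_I$ from a box $D_I$ to itself. Suppose that $D_I$ has rational bounds computable in polynomial time, that $G_I(p)$ is rational and computable in polynomial time for rational $p$, and that $G_I$ is $2^{\mathrm{poly}(|I|)}$-Lipschitz. Then, given $I$ and a rational $\eta>0$ in binary, finding a rational $p\in D_I$ with $\|G_I(p)-p\|_\infty\le\eta$ is in \textup{PPAD}.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:ppad}]
The map $G$ can be evaluated exactly in polynomial time. It is $(1+4nL)$-Lipschitz in the $\ell_\infty$ norm, because $p\mapsto\x(p)$ is $2$-Lipschitz and each surplus is a signed sum of $2n$ shares. Apply Proposition~\ref{prop:EY} with $\eta=\eps/n^2$ and return $\x(p)$. This is a solution by Lemma~\ref{lem:heights}.

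Solutions can also be verified in polynomial time. Reciprocity is checked directly. For stability, start with $S=\N$ and repeatedly delete any $j\in S$ with $u_j(\x_j)\ge u_j(\one_S)$. Such an agent belongs to no blocking subset of $S$, so $\x$ is core-stable exactly when this process empties $S$.
\end{proof}

\section{Discussion}\label{sec:discussion}

In our proof, stability and fairness come from the two ends of one threshold function: it equals $1$ on the left and $0$ on the right. We close with two comments.

\paragraph{The Role of Brouwer's Theorem.} Brouwer's theorem is the one non-elementary step that remains. The PPAD-hardness result of \citet{AC26} is evidence that a general proof needs some principle of this kind, since an efficient balancing procedure for general shares would solve every problem in PPAD.

\paragraph{Decentralized Exchange.} To follow rule~\eqref{eq:F}, an agent needs only her own surplus and that of the recipient. We prove that the rule has a fixed point, and make no claim that iterating it converges. It would be interesting to know whether a damped version converges for cross-monotone shares.

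\appendix
\section{Continuity of the Shares Is Necessary}\label{app:prelim}

\begin{proposition}
There is a two-agent instance with linear utilities and discontinuous share functions in which no exchange is both reciprocal and core-stable.
\end{proposition}

\begin{proof}
Let $u_1(\x_1)=(x_{11}+x_{21})/2$ and $u_2(\x_2)=(x_{12}+x_{22})/8$. For $\{i,j\}=\{1,2\}$, credit all of $u_j(\x_j)$ to $i$ if $x_{ij}\ge x_{jj}$, and all of it to $j$ otherwise. These shares are efficient. They are monotone, because a donor who gives more cannot lose the comparison by doing so. They are normalized, because a donor who gives nothing wins the comparison only when the bundle is zero.

Suppose that $\x$ is reciprocal and core-stable. Reciprocity means $\psi_{12}(\x_2)=\psi_{21}(\x_1)$. The set $\{1\}$ does not block, so $u_1(\x_1)\ge1/2$, and $\psi_{21}(\x_1)$ is either $0$ or at least $1/2$. Since $\psi_{12}(\x_2)\le1/4$, both shares are $0$. The set $\{1,2\}$ does not block either, so some agent $j$ has $\x_j=(1,1)$. The other agent $i$ then has $\psi_{ij}(\x_j)=u_j(1,1)>0$, a contradiction.
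\end{proof}

\end{document}
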